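\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
\let\geq\geqslant
\let\leq\leqslant

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
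\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}
\sloppy
\title[Exceptional energies]{The eigenvalue counting function of the Landau operator
with an expanding potential at exceptional energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P20; Secondary 31A15, 60J45, 81Q10}
\keywords{Landau levels, spectral gaps, spectral flow, Birman--Schwinger principle, harmonic measure}

\begin{abstract}
The eigenvalues in the gaps of the Landau operator with an expanding potential are known to obey
a quasi-classical law, unless the potential shifts a Landau level exactly to the given energy on a
set of positive area. We treat these exceptional energies. The states carried by such a plateau fall
above or below the energy according to the exit probabilities of a Brownian motion.
We prove two-sided bounds for a class of potentials containing every $L^r$, $1<r<\infty$;
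for regular plateaus the bounds coincide. For isotropic dilations, both bounds are attained for an
arbitrary bounded plateau. In particular, the limit may fail to exist for a smooth compactly
supported potential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Expanding potentials}
Let $H_0=(-i\nabla-\mathbf A)^2$, $\mathbf A=\frac B2(-x_2,x_1)$, $B>0$, be the Landau operator in
$L^2(\R^2)$, with the Landau levels $\Lambda_n=B(2n+1)$, $n\geq0$. Each level carries $b=B/2\pi$
states per unit area. For a real Borel function $V$ and $\alpha,\beta>0$, put
$$
H_t=H_0+V_t,\qquad V_t(x)=V(t^{-\alpha}x_1,t^{-\beta}x_2),\qquad p=\alpha+\beta .
$$
By rotation invariance we may, and will, assume $\alpha\geq\beta$.
We are interested in the eigenvalues of $H_t$ between the Landau levels as $t\to\infty$.
Following \cite{P}, we count them by means of the index of a pair of spectral projections,
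$$
\Xi(\lambda;\wt M,M)=\ind\bigl(E_M(-\infty,\lambda),E_{\wt M}(-\infty,\lambda)\bigr).
$$
On each gap of $H_0$, the function $\Xi(\cdot\,;H_t,H_0)$ is non-increasing and left continuous, and
\begin{equation}\label{a1}
N([\lambda_1,\lambda_2);H_t)=\Xi(\lambda_1;H_t,H_0)-\Xi(\lambda_2;H_t,H_0).
\end{equation}
For $\lambda<B$ it equals $-N((-\infty,\lambda);H_t)$. Here $N(\delta;M)$ is the number of
eigenvalues of $M$ in $\delta$.

Fix $\lambda\in(\Lambda_q,\Lambda_{q+1})$, where $q\geq-1$ and $\Lambda_{-1}=-\infty$. Set
\begin{gather*}
W_n=V+\Lambda_n-\lambda,\qquad U_n^\pm=\{\pm W_n>0\},\qquad \Omega_n=\{W_n=0\},
\\
S_-(\lambda,V)=\sum_{n\leq q}\abs{U_n^+}-\sum_{n>q}\abs{U_n^-\cup\Omega_n},
\qquad
S_+(\lambda,V)=S_-(\lambda,V)+\sum_{n\geq0}\abs{\Omega_n}.
\end{gather*}
The following result is due to A.~Pushnitski. It extends a theorem of G.~Rozenblum and A.~Sobolev
\cite{RS}, who considered the number of eigenvalues in an interval for $\alpha=\beta=1$.

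\begin{theorem}[{\cite[Theorem~6.1]{P}}]\label{th.old}
If $V\in L^1(\R^2)\cap L^2(\R^2)$, then
\begin{equation}\label{a2}
bS_-(\lambda,V)\leq\liminf_{t\to\infty}t^{-p}\,\Xi(\lambda;H_t,H_0)
\leq\limsup_{t\to\infty}t^{-p}\,\Xi(\lambda;H_t,H_0)\leq bS_+(\lambda,V).
\end{equation}
\end{theorem}

\subsection{Exceptional energies}
We call $\Omega_n$ a \emph{plateau} if $\abs{\Omega_n}>0$; adapting the terminology of \cite{RS}, we then
call $\lambda$ \emph{exceptional}. A plateau carries about $b\abs{\Omega_n}t^p$ states with energies
$\lambda+o(1)$, and \eqref{a2} does not say on which side of $\lambda$ they lie.
The purpose of this paper is to settle this question.

The answer is not determined by the distribution function of $V$.
Start a Brownian motion at a point of $\Omega_n$. Roughly speaking, the state located at this point
lies above $\lambda$ with the probability that the motion meets $U_n^+$ first, and below $\lambda$ with
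the probability that it meets $U_n^-$ first. The motion is planar if $\alpha=\beta$, and it is parallel to
the $x_2$-axis if $\alpha>\beta$.

Theorem~\ref{th.main} makes this precise with no regularity assumptions on the sets involved.
It improves both bounds in \eqref{a2}, and for regular plateaus it gives the limit. It also relaxes the
hypothesis $V\in L^1\cap L^2$: it suffices that $V\in L^r$ for one $r\in(1,\infty)$, whereas $r=1$ does not suffice.
If $\alpha=\beta$, the only states left undecided correspond to the paths which meet $U_n^+$ and $U_n^-$
at the same instant. Theorem~\ref{th.sharp} shows that all these states can really
change sides infinitely often as $t\to\infty$.

\subsection{The method and related work}
We apply the generalised Birman--Schwinger principle of \cite{P} with $H_t$, rather than $H_0$, as the
unperturbed operator. This shows that a perturbation of $V$ which hardly changes $S_\pm$ can move a large number of
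eigenvalues through $\lambda$. The required trial functions are produced by balayage.

We are not aware of earlier improvements of \eqref{a2} at exceptional energies. The closest results
concern Toeplitz operators. Pushnitski and Rozenblum \cite{PR} showed that for a fixed symbol of variable sign the
spectrum depends on the mutual position of the supports of its positive and negative parts.
Our trial spaces of multiples of a fixed polynomial, and the use of approximation in Lemma~\ref{l.core},
are akin to the arguments of \cite[Section~3]{PR}.
S.~Finski \cite{F2}, building on \cite{BBW}, proved a Szeg\H o theorem for Bernstein--Markov measures and
continuous symbols on compact complex manifolds. For a regular weight whose positive and negative parts have disjoint
supports, it expresses the signature of the Toeplitz form through an equilibrium measure. This can be viewed as a
model of our problem with $\alpha=\beta$, restricted to the lowest Landau level.
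In \cite{F1}, exponentially small eigenvalues of Toeplitz operators with non-negative measurable symbols are described
by Lebesgue envelopes, which are the analytic counterpart of the times $\tau(U)$ below.
Our proofs do not rely on the results of \cite{PR,BBW,F1,F2}.

\subsection{Notation}
We write $\abs S$, $\chi_S$ and $S^c$ for the Lebesgue measure, the indicator and the complement of a set $S$,
and $S^*$ for the set of points where $S$ has Lebesgue density one. The support of a function is its closed essential
support, $f_\pm=\max(\pm f,0)$, and $\BB(x,\varrho)$ is a closed ball. We identify $\R^2$ with $\C$, and
$\D=\{\abs z<R\}$ is a disc with $R\geq1$. A positive measure $\mu$ has mass $\abs\mu$ and potential
$u_\mu(z)=\int\log\abs{z-w}\,d\mu(w)$. Finally, $n(a;K)$ is the number of singular values of $K$ greater than $a$.

\section{Main results}

\subsection{The asymptotic coefficients}
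We assume that for some $r\in(1,\infty)$
\begin{equation}\label{b1}
\int_{\{\abs V>\e\}}\abs V^r\,dx<\infty\quad\text{for all }\e>0 .
\end{equation}
Then $V_t$ is form-compact with respect to $H_0$ and the series $S_\pm$ converge; see Section~\ref{sec.ext}.

Under $\PP_x$, let $X_s$, $s\geq0$, be the planar Brownian motion started at $x$ if $\alpha=\beta$.
If $\alpha>\beta$, let $X_s=x+(0,\mathsf w_s)$, where $\mathsf w$ is a linear Brownian motion started at zero.
For a Borel set $U$, define the entrance time and the penetration time (cf.\ \cite{St}) by
$$
\zeta(U)=\inf\{s\geq0: X_s\in U\},\qquad
\tau(U)=\inf\Bigl\{s>0:\int_0^s\chi_U(X_{s'})\,ds'>0\Bigr\}.
$$
Put
\begin{equation}\label{b2}
m_n^\pm(\lambda)=\int_{\Omega_n}\PP_x\bigl(\tau(U_n^\pm)<\theta_n^\mp\bigr)\,dx,
\qquad
\theta_n^\pm=\begin{cases}\tau(U_n^\pm),&\alpha=\beta,\\ \zeta(\supp(W_n)_\pm),&\alpha>\beta.\end{cases}
\end{equation}
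These numbers do not change if $V$ is modified on a null set, and $m_n^++m_n^-\leq\abs{\Omega_n}$.

\subsection{Statement and discussion}

\begin{theorem}\label{th.main}
Let $V$ satisfy \eqref{b1} and let $\lambda\in\R\setminus\sigma(H_0)$. Then
\begin{align}
\limsup_{t\to\infty}t^{-p}\,\Xi(\lambda;H_t,H_0)&\leq b\Bigl(S_+(\lambda,V)-\sum_{n\geq0}m_n^-(\lambda)\Bigr),\label{b3}\\
\liminf_{t\to\infty}t^{-p}\,\Xi(\lambda+0;H_t,H_0)&\geq b\Bigl(S_-(\lambda,V)+\sum_{n\geq0}m_n^+(\lambda)\Bigr).\label{b4}
\end{align}
In particular, if $m_n^++m_n^-=\abs{\Omega_n}$ for all $n$, then both $t^{-p}\,\Xi(\lambda\pm0;H_t,H_0)$ converge
to the common value of the right hand sides.
\end{theorem}

By \eqref{a1}, this immediately gives

\begin{corollary}
Let $V$ satisfy \eqref{b1} and let $[\lambda_1,\lambda_2]\subset\R\setminus\sigma(H_0)$, $\lambda_1<\lambda_2$. Then
\begin{align*}
\limsup_{t\to\infty}t^{-p}N([\lambda_1,\lambda_2];H_t)&\leq
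b\sum_{n\geq0}\bigl(\abs{\{\lambda_1\leq V+\Lambda_n\leq\lambda_2\}}-m_n^-(\lambda_1)-m_n^+(\lambda_2)\bigr),\\
\liminf_{t\to\infty}t^{-p}N((\lambda_1,\lambda_2);H_t)&\geq
b\sum_{n\geq0}\bigl(\abs{\{\lambda_1< V+\Lambda_n<\lambda_2\}}+m_n^+(\lambda_1)+m_n^-(\lambda_2)\bigr).
\end{align*}
\end{corollary}

\begin{remark*}
\begin{enumerate}
\item
If $\alpha=\beta$, the bounds \eqref{b3} and \eqref{b4} differ by
$$
b\sum_{n\geq0}\int_{\Omega_n}\PP_x\bigl(\tau(U_n^+)=\tau(U_n^-)\bigr)\,dx .
$$
A tie can occur only at a point of $\supp(W_n)_+\cap\supp(W_n)_-\cap\supp\chi_{\Omega_n}$.
So the limit exists whenever these sets are polar, for example countable.
\item
Suppose that $\Omega_n$ is, up to a null set, a bounded $C^1$ domain, and that only finitely many of its boundary points
lie in both $\supp(W_n)_+$ and $\supp(W_n)_-$. Then, for almost every starting point, $X$ penetrates $\Omega_n^c$ as soon as
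it reaches the boundary. Hence $m_n^+=\int_{\Omega_n}h\,dx$ and $m_n^-=\int_{\Omega_n}(1-h)\,dx$, where $h$ has the boundary values
$1$ on $\supp(W_n)_+$ and $0$ on $\supp(W_n)_-$. The function $h$ is harmonic if $\alpha=\beta$, and it is affine on vertical chords
if $\alpha>\beta$.
\item
For example, let $\alpha=\beta$ and $\lambda=B+a$, $0<a<2B$. Let $V=2a$ for $\abs x<1$, $V=a$ for $1<\abs x<R$, and $V=0$ otherwise.
Then $h=\log(R/\abs x)/\log R$, and
$$
\lim_{t\to\infty}t^{-p}\,\Xi(\lambda;H_t,H_0)=\frac{B(R^2-1)}{4\log R},
$$
while \eqref{a2} gives only the bounds $B/2$ and $BR^2/2$.
\end{enumerate}
\end{remark*}

\subsection{Sharpness}
For $\alpha=\beta$ and one plateau, no better bounds can be given in terms of the sets $U_n^\pm$, whatever their shape.

\begin{theorem}\label{th.sharp}
Let $\alpha=\beta$, $n\geq0$ and $\lambda=\Lambda_n-a$, $0<a<2B$. Let $\R^2=U^+\cup\Omega\cup U^-$ be any Borel partition
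with $\Omega\cup U^-$ bounded. Then there is a bounded compactly supported $V$ with the following properties:
$U_n^\pm=U^\pm$ up to null sets, $\Omega_j=\varnothing$ for $j\neq n$, and the upper and lower limits of
$t^{-p}\,\Xi(\lambda;H_t,H_0)$ are equal to the right hand sides of \eqref{b3} and \eqref{b4} respectively.
If $U^\pm$ are open, one can take $V\in C_0^\infty(\R^2)$.
\end{theorem}

For instance, let $U^\pm$ consist of alternating open annuli which accumulate at the unit circle from outside, and let $\Omega$ be
the unit disc up to a null set. Then $m_n^\pm=0$, and we obtain $V\in C_0^\infty$ for which the upper and lower limits differ by $B/2$.

For $\alpha>\beta$ we do not claim that the bounds are attained for every irregular plateau.
However, the distinction made in \eqref{b2} is necessary, and so is the restriction $r>1$.

\begin{proposition}\label{p.ex}
{\rm(i)} If $\alpha>\beta$, then \eqref{b3} becomes false, for some bounded compactly supported $V$, when $\theta_n^+$ is replaced
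by $\tau(U_n^+)$.

{\rm(ii)} Let $\alpha=\beta$ and $\lambda<B$. There is a compactly supported form-compact $V\in L^1(\R^2)$ such that
$t^{-p}\,\Xi(\lambda;H_t,H_0)\to-\infty$, although $S_\pm$ are finite.
\end{proposition}

\section{Operator theoretic estimates}

\subsection{Properties of $\Xi$}
We quote four facts from \cite[Sections~2 and~3]{P}. In all of them $M$ is self-adjoint and lower semibounded, the perturbations are
self-adjoint and form-compact with respect to $M$, and $\lambda\notin\sigma_{ess}(M)$. The first one is the chain rule
\begin{equation}\label{c1}
\Xi(\lambda;M+A_1+A_2,M)=\Xi(\lambda;M+A_1+A_2,M+A_1)+\Xi(\lambda;M+A_1,M).
\end{equation}
Secondly, if $A_1,A_2$ are compact and $[\lambda-a,\lambda+a]\cap\sigma(M)=\varnothing$, then
\begin{equation}\label{c2}
\pm\,\Xi(\lambda;M+A_1+A_2,M)\leq\pm\,\Xi(\lambda\mp a;M+A_1,M)+n(a;A_2).
\end{equation}
Thirdly, let $\lambda\notin\sigma(M)$, let $G\abs{M-\lambda}^{-1/2}$ be compact, and let $J=J^*$ be bounded and boundedly invertible.
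If $T(\lambda)$ is the closure of $G(M-\lambda)^{-1}G^*$, then
\begin{equation}\label{c3}
\Xi(\lambda;M+G^*JG,M)=\Xi(0;-J^{-1}-T(\lambda),-J^{-1}).
\end{equation}
In particular,
\begin{equation}\label{c4}
\pm\,\Xi(\lambda;M\pm G^*G,M)\geq N((1,\infty);\mp T(\lambda)).
\end{equation}
Finally, for $\lambda\notin\sigma(M)\cup\sigma(\wt M)$ the number $\Xi(\lambda;\wt M,M)$ is stable under changes of $\wt M$
which are small in the norm resolvent sense and respect a common lower bound. Apply this at two points $\lambda\pm\delta$.
We find that if $\lambda\notin\sigma(M)$ and $M'$ is close to $\wt M$ in this sense, then
\begin{equation}\label{c5}
\Xi(\lambda+0;\wt M,M)\leq\Xi(\lambda+0;M',M)\leq\Xi(\lambda;M',M)\leq\Xi(\lambda;\wt M,M).
\end{equation}

\subsection{A variational lemma}

\begin{lemma}\label{l.var}
Let $\lambda\notin\sigma_{ess}(M)$, let $\mathfrak m$ be the form of $M-\lambda$, and let $G\geq0$ be such that $G^2$ is form-compact.
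Let $Y\subset\dom\mathfrak m$ be a finite dimensional space and $\psi\mapsto h_\psi$ a linear map on $Y$ such that
$\mathfrak m[\psi,u]=(h_\psi,Gu)$ for all $u\in\dom\mathfrak m$. Suppose that, for one choice of the sign,
$$
\mp\,\mathfrak m[\psi,\psi]>\norm{h_\psi}^2,\qquad 0\neq\psi\in Y.
$$
Then $\pm\,\Xi(\mu;M\pm G^2,M)\geq\dim Y$ for all $\mu\neq\lambda$ sufficiently close to $\lambda$.
\end{lemma}

\begin{proof}
The assumptions imply that $\psi\mapsto h_\psi$ is injective. A punctured neighbourhood of $\lambda$ is free of the spectrum of $M$.
For $\mu$ in it, $(G\abs{M-\mu}^{-1/2})^*h_\psi=(M-\lambda)\abs{M-\mu}^{-1/2}\psi$. By dominated convergence,
$$
(T(\mu)h_\psi,h_\psi)=\int\frac{(s-\lambda)^2}{s-\mu}\,d(E_M(s)\psi,\psi)\to\mathfrak m[\psi,\psi],\qquad\mu\to\lambda .
$$
Since $\dim Y<\infty$, we get $N((1,\infty);\mp T(\mu))\geq\dim Y$ for $\mu$ near $\lambda$. Now use \eqref{c4}.
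\end{proof}

\subsection{Enlarging the class of potentials}\label{sec.ext}
Note that $S_\pm(\lambda,V)=\int\xi_\pm(V(x))\,dx$, where
$$
\xi_+(u)=q+1-\#\{n:\Lambda_n+u<\lambda\},\qquad \xi_-(u)=q+1-\#\{n:\Lambda_n+u\leq\lambda\}.
$$
These functions are non-decreasing, vanish near zero and are $O(\abs u)$. Moreover, $\xi_+$ is right continuous and $\xi_-$ is left
continuous. So under \eqref{b1} the numbers $S_\pm$ are finite, and
\begin{equation}\label{c6}
S_+(\lambda-0,V)=S_+(\lambda,V),\qquad S_-(\lambda+0,V)=S_-(\lambda,V).
\end{equation}
Put $\mathcal R=\abs{H_0-\lambda}^{-1/2}$. The kernel of each Landau projection equals $b$ on the diagonal.
For a function $f\geq0$, the Araki--Lieb--Thirring inequality \cite{A} therefore gives
\begin{equation}\label{c7}
a^{2r}n(a;f\mathcal R)\leq\Tr(f\mathcal R^2f)^r\leq\Tr(f^r\mathcal R^{2r}f^r)=b\sum_{n\geq0}\abs{\Lambda_n-\lambda}^{-r}\int f^{2r}dx .
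\end{equation}
Splitting $V$ at the level $\abs V=\e$, we see that \eqref{b1} implies form-compactness.

\begin{proposition}\label{p.ext}
The bounds \eqref{a2} hold for all $V$ satisfying \eqref{b1}. The lower bound also holds for $\Xi(\lambda+0;H_t,H_0)$.
\end{proposition}

\begin{proof}
1. Let $J=1$ on $\{V_t\geq0\}$ and $J=-1$ elsewhere. Let $G=\abs{V_t}^{1/2}$ and $G_\e=G\chi_{\{\e<\abs{V_t}<1/\e\}}$, and let
$T$, $T_\e$ be the corresponding operators $T(\lambda)$ for $M=H_0$. Fix $a\in(0,1)$. By the Ky Fan inequalities, for any $L>0$
$$
n(a;T-T_\e)\leq2n(L;G\mathcal R)+2n(a/2L;(G-G_\e)\mathcal R).
$$
Estimate the part of $G\mathcal R$ where $\abs{V_t}\leq1$ in the operator norm, and the rest by \eqref{c7}. This shows that the first
term is at most $CL^{-2r}t^p$ for large $L$. Similarly, for fixed $L$ and small $\e$ the second term is at most
$C_{a,L}t^p\int_{\{\abs V\geq1/\e\}}\abs V^rdx$. Thus $\sup_t t^{-p}n(a;T-T_\e)\to0$ as $\e\to0$.

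2. By \eqref{c3} and \eqref{c2},
$$
\Xi(\lambda;H_t,H_0)=\Xi(0;-J-T,-J)\leq\Xi(0;-(J-a)-T_\e,-(J-a))+n(a;T-T_\e).
$$
By \eqref{c3} again, the first term on the right is $\Xi(\lambda;H_0+V^{\e,a}_t,H_0)$, where
$$
V^{\e,a}=\Bigl(\frac{V_+}{1-a}-\frac{V_-}{1+a}\Bigr)\chi_{\{\e<\abs V<1/\e\}}\in L^1\cap L^2 .
$$
Apply Theorem~\ref{th.old} to this potential. Let $\e\to0$ and then $a\to0$. By dominated convergence and the right continuity of
$\xi_+$, we have $S_+(\lambda,V^{\e,a})\to S_+(\lambda,V)$. This proves the upper bound, and the lower bound is obtained by replacing $a$ by $-a$.
The last claim follows from the monotonicity of $\Xi$ in $\lambda$ and \eqref{c6}.
\end{proof}

\section{Brownian motion and measurable sets}

In this section $X$ is the standard Brownian motion in $\R^d$, $d=1$ or $2$. Our aim is to replace the level sets of $V$ by disjoint compact sets.

\subsection{Two lemmas}
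The first lemma is a variant of the fact that harmonic measure is singular with respect to volume, cf.\ \cite{O}.

\begin{lemma}\label{l.dens}
Let $U\subset\R^d$ be a Borel set, let $C\subset U^*$ be closed and let $x\notin C$. Then $\tau(U)<\zeta(C)$ holds $\PP_x$-a.s.\ on $\{\zeta(C)<\infty\}$.
\end{lemma}

\begin{proof}
We may assume that $C$ is compact. Say that $X$ reaches a set \emph{freely} if it gets there having spent zero time in $U$.
Fix $y\in C$, and let $\pi(\varrho)$ be the supremum over $\abs{z-y}=\varrho$ of the $\PP_z$-probability of reaching $\BB(y,\varrho/2)$ freely.
Let $a>0$. On this event, either $X$ moves by $\varrho/2$ within the time $a\varrho^2$, or it spends almost all of the time interval
$[a\varrho^2/2,a\varrho^2]$ in $\BB(y,2\varrho)\setminus U$. The probability of the first alternative is independent of $\varrho$ and tends to zero with $a$.
That of the second is at most $(\pi a\varrho^2)^{-d/2}\abs{\BB(y,2\varrho)\setminus U}$. Since $y\in U^*$, we get $\pi(\varrho)\to0$ as $\varrho\to0$.

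By the strong Markov property, the $\PP_x$-probability of reaching $\BB(y,\varrho)$ freely is at most the product of $\pi(2^{-j})$ over
$2\varrho\leq2^{-j}\leq\abs{x-y}$. This is $o(\varrho^d)$. Given $\e>0$, the Vitali lemma now provides disjoint balls $\BB(y_i,\varrho_i)$, $y_i\in C$, $\varrho_i\leq1$,
such that the balls $\BB(y_i,5\varrho_i)$ cover $C$ and are reached freely with probabilities at most $\e\varrho_i^d$.
The sum $\sum\varrho_i^d$ is bounded in terms of $C$ only. So $C$ is reached freely with probability zero.
\end{proof}

\begin{lemma}\label{l.v}
Let $U\subset\R^2$ be a Borel set, $v(x)=\EE_x(1-e^{-\tau(U)})$ and $L(\delta)=\{v\geq\delta\}$, $\delta>0$.

{\rm(i)} One has $v=0$ a.e.\ on $U$. The set $L(\delta)$ is closed and is contained in $(U^c)^*$.

{\rm(ii)} For every starting point, $\lim_{\delta\to0}\zeta(L(\delta)^c)\geq\tau(U)$ a.s.

{\rm(iii)} Let $K\subset L(\delta)\cap\D$ be compact and $\varkappa>0$. Then there are a neighbourhood $D$ of $K$ and a measure $\omega$ on $\overline\D$
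such that $\abs\omega\leq\varkappa$ and $u_\omega\leq-1$ a.e.\ on $D\cap U$.
\end{lemma}

\begin{proof}
1. The functions $v_j(x)=\EE_x\int_0^\infty\exp\bigl(-s-j\int_0^s\chi_U(X_{s'})ds'\bigr)ds$ decrease to $v$ as $j\to\infty$.
By the Feynman--Kac formula, $v_j=(1-\frac12\Delta)^{-1}(1-j\chi_Uv_j)$. Hence $v_j$ is continuous and $\Delta v_j\geq-2$.
It follows that $v+\abs x^2$ is subharmonic; in particular, $v$ is upper semicontinuous. Also $(1-\frac12\Delta)^{-1}(\chi_Uv)\leq1/j$ for all $j$,
so $v=0$ a.e.\ on $U$. The mean value inequality now gives
$$
v(x)\leq\frac{\abs{\BB(x,\varrho)\setminus U}}{\abs{\BB(x,\varrho)}}\sup_{\BB(x,\varrho)}v+\varrho^2 .
$$
The supremum tends to $v(x)$ as $\varrho\to0$. So $v(x)>0$ implies $x\in(U^c)^*$, and (i) is proved.

2. For a compact set $C\subset L(\delta)^c$, the strong Markov property gives
$\EE_x(e^{-\zeta(C)}-e^{-\tau(U)})_+\leq\sup_Cv\leq\delta$. Exhausting the open set $L(\delta)^c$ by compact sets, we get the same bound with
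$\zeta(L(\delta)^c)$ in place of $\zeta(C)$. These times increase as $\delta\downarrow0$, and (ii) follows.

3. By the Riesz decomposition, there is a finite measure $\mu$ on $\D$ such that $v-u_\mu$ is continuous in $\D$. In particular, $u_\mu$ is finite there.
By Lusin's theorem, $u_\mu|_C$ is continuous for some compact set $C\subset\D$ with $\mu(C^c)$ as small as we please.
Put $\mu'=\mu|_C$ and $\mu''=\mu-\mu'$. The potentials $u_{\mu'}$, $u_{\mu''}$ are upper semicontinuous and their sum is continuous on $C$, so each is continuous on $C$.
By the continuity principle \cite[Theorem~3.1.3]{R}, $u_{\mu'}$ is continuous everywhere. Thus $v=w+u_{\mu''}$ with $w$ continuous in $\D$.
If $\abs{\mu''}\log2R<\delta/2$, then $D=\{w>\delta/2\}$ contains $K$. On $D\cap\{v=0\}$ one has $u_{\mu''}<-\delta/2$.
So $\omega=2\mu''/\delta$ satisfies (iii), provided that $\abs{\mu''}\leq\varkappa\delta/2$.
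\end{proof}

\subsection{Reduction to compact sets}\label{sec.red}
For compact sets $E\subset K\subset\R^d$, put
$$
m(E,K)=\int_K\PP_x\bigl(\zeta(E)<\infty\text{ and }X_s\in K\text{ for all }s\leq\zeta(E)\bigr)\,dx .
$$
Let $w$ be a real Borel function on $\R^d$ and let $a_0>\dots>a_N$. In this subsection $U_n^\pm=\{\pm(w-a_n)>0\}$ and $\Omega_n=\{w=a_n\}$; we assume $\abs{\Omega_n}<\infty$.
If $d=2$, let $\theta_n=\tau(U_n^+)$ and let $L_n(\delta)$ be the sets of Lemma~\ref{l.v} for $U=U_n^+$.
If $d=1$, fix closed sets $F_n$ with $\abs{U_n^+\setminus F_n}=0$, and let $\theta_n=\zeta(F_n)$, $L_n(\delta)=\{\dist(\cdot,F_n)\geq\delta\}$.
In both cases $L_n(\delta)$ is closed, and
\begin{equation}\label{d1}
L_n(\delta)\subset\{w\leq a_n\}^*,\qquad \lim_{\delta\to0}\zeta(L_n(\delta)^c)\geq\theta_n\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{l.geom}
For any $\e>0$ there are $\delta>0$, pairwise disjoint compact sets $K_n\subset L_n(\delta)$ and compact sets $E_n\subset K_n\cap(U_n^-)^*$, $0\leq n\leq N$, such that
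$$
\abs{K_n\setminus\Omega_n}\leq\e,\qquad m(E_n,K_n)\geq\int_{\Omega_n}\PP_x(\tau(U_n^-)<\theta_n)\,dx-\e .
$$
Moreover, $\abs{E_n}>0$ unless $K_n=\varnothing$.
\end{lemma}

\begin{proof}
Write $\tau_n=\tau(U_n^-)$. For each $n$, consider the paths with $\tau_n<\theta_n$, weighted by the finite measure $\int_{\Omega_n}\PP_x\,dx$.
At each of the three steps we discard paths of weight at most $\e/3$.

1. By \eqref{d1}, we can choose $\delta$ and $R$ so that the compact sets $L_n=L_n(\delta)\cap\BB(0,R)$ satisfy $\zeta(L_n^c)>\tau_n$ on the retained paths.

2. For $j>n$ we have $L_j\subset\{w\leq a_j\}^*\subset(U_n^-)^*$. So there is a compact set $C_n\subset(U_n^-)^*$ which contains all $L_j$ with $j>n$ and satisfies
$\abs{(L_n\cap U_n^-)\setminus C_n}\leq\e$. Since $\abs{\Omega_n\cap C_n}=0$, Lemma~\ref{l.dens} gives $\zeta(C_n)>\tau_n$ for almost all our paths. Put
$$
K_n=L_n\cap\{\dist(\cdot,C_n)\geq\delta'\}.
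$$
For small $\delta'>0$, after the second discard, $\zeta(K_n^c)>\tau_n$. The sets $K_n$ are disjoint, since $K_j\subset C_n$ for $j>n$.
Also $\abs{K_n\cap U_n^+}=0$ and $\abs{K_n\cap U_n^-}\leq\e$.

3. Every retained path spends a positive time in $K_n\cap U_n^-$ before $\zeta(K_n^c)$. Exhaust this set, up to a null set, by an increasing sequence of compact subsets
of $K_n\cap(U_n^-)^*$. Almost every path spends zero time in a given null set, so almost every retained path meets a member of the sequence before $\zeta(K_n^c)$.
Let $E_n$ be a sufficiently late member. If $\abs{K_n\cap U_n^-}=0$, the retained paths have weight zero, and we replace $K_n$ and $E_n$ by $\varnothing$.
\end{proof}

\section{Estimates for polynomials}

\subsection{The set-up}
For $k\geq1$, let $H^{(k)}=k^{-1}(-i\nabla-k\mathbf A)^2$ and $\phi(z)=B\abs z^2/4$. Fix $n\geq0$. For a polynomial $f=f(z)$ and a compact set $E$, put
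$$
\psi_f=e^{-k\phi}\bigl(\partial_z-\tfrac12kB\bar z\bigr)^nf,\qquad \norm f_E=\max_E\abs fe^{-k\phi}.
$$
Up to a constant, $\psi_f$ is obtained by applying the creation operator $n$ times to $fe^{-k\phi}$. Hence $H^{(k)}\psi_f=\Lambda_n\psi_f$.
We fix the disc $\D$ and put $d_0=b\abs\D+1$.

\subsection{The key estimate}

\begin{lemma}\label{l.core}
Let $E\subset K\subset\D$ be compact sets, let $\eta\in C_0^\infty(\D)$ be equal to $1$ near $K$, and let $\e>0$.
Then there is $c>0$ such that for all large $k$ there is a space $\FF_k$ of polynomials of degree at most $d_0k$ with
$$
\dim\FF_k\geq bk\,(m(E,K)-\e)
$$
and with the following property. For $f\in\FF_k$, the functions $\psi=\eta\psi_f$ and $\rho=(H^{(k)}-\Lambda_n)\psi$ satisfy
\begin{equation}\label{e1}
\norm\rho^2+\abs{(\rho,\psi)}\leq e^{-ck}\norm f_E^2 .
\end{equation}
\end{lemma}

\begin{proof}
1. We may assume $m(E,K)>0$. Choose a compact neighbourhood $\Gamma\subset\D$ of $\supp\nabla\eta$ and an open set $D\supset K$ with $\overline D\subset\D\setminus\Gamma$.
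Let $\nu=b\chi_\D\,dx$; then $u_\nu-\phi$ is constant in $\D$. Start $X$ with the distribution $\nu$ and stop it at the time $\zeta(E\cup D^c)$.
Write the resulting distribution as $\mu_1+\mu_2$, with $\mu_1$ carried by $E$ and $\mu_2$ carried by $\overline\D\setminus D$. Then $\abs{\mu_1}\geq b\,m(E,K)$.
The function $\log\abs{z-\cdot}$ is subharmonic, and it is harmonic near $\overline D$ if $z\in\Gamma$. By optional stopping,
\begin{equation}\label{e2}
u_{\mu_1}+u_{\mu_2}\geq u_\nu\ \text{ in }\C,\qquad u_{\mu_1}+u_{\mu_2}=u_\nu\ \text{ on }\Gamma .
\end{equation}
In particular, $u_{\mu_2}$ is continuous on $\Gamma$.

2. Let $P\neq0$ be a polynomial with $\deg P\leq k\abs{\mu_1}$. The function $\log\abs P-ku_{\mu_1}$ is subharmonic in $\C\setminus E$ and bounded above near infinity.
By \eqref{e2}, it does not exceed the upper semicontinuous function $\log\abs P+k(u_{\mu_2}-u_\nu)$, and the two functions agree on $\Gamma$.
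The maximum principle yields
\begin{equation}\label{e3}
\max_\Gamma\abs Pe^{k(u_{\mu_2}-\phi)}\leq\max_E\abs Pe^{k(u_{\mu_2}-\phi)} .
\end{equation}
Choose monic polynomials $F_k$ of degree at most $k\abs{\mu_2}$, with zeros in $\overline\D\setminus D$, whose zero counting measures divided by $k$ converge weakly to $\mu_2$.
Then $k^{-1}\log\abs{F_k}\to u_{\mu_2}$ uniformly on $E$. Further, $\limsup k^{-1}\log\abs{F_k(z_k)}\leq u_{\mu_2}(z)$ whenever $z_k\to z$, because the logarithmic kernel is upper
semicontinuous. Since $u_{\mu_2}$ is continuous on $\Gamma$, this gives $k^{-1}\log\abs{F_k}\leq u_{\mu_2}+o(1)$ uniformly on $\Gamma$. So \eqref{e3} implies, uniformly in $P$,
\begin{equation}\label{e4}
\norm{F_kP}_\Gamma\leq e^{o(k)}\norm{F_kP}_E .
\end{equation}

3. By Runge's theorem, there is a rational function $R_1/R_2$, with $R_2\neq0$ on $E\cup\Gamma$, whose modulus is at least $1$ on $E$ and at most $e^{-1}$ on $\Gamma$.
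Let $\ell=\lfloor ck\rfloor$ and
$$
\FF_k=\{F_kR_1^\ell P_1:\ \deg P_1\leq k\abs{\mu_1}-\ell\deg R_2\}.
$$
For small $c>0$, the dimension and the degrees are as required. Applying \eqref{e4} to $P=R_2^\ell P_1$, we get $\norm f_\Gamma\leq e^{-ck+o(k)}\norm f_E$ for $f\in\FF_k$.
Cauchy's estimates in discs of radius $1/k$ show that $\abs{\psi_f}+\abs{\nabla\psi_f}\leq Ck^{n+1}\norm f_\Gamma$ on $\supp\nabla\eta$.
Since $\rho=[H^{(k)},\eta]\psi_f$ is supported in $\supp\nabla\eta$, the left hand side of \eqref{e1} is at most $e^{-2ck+o(k)}\norm f_E^2$.
\end{proof}

\subsection{Sets of large density and sets of small capacity}
We need the Remez inequality of Brudnyi and Ganzburg \cite{BG}. Let $Q$ be a square, let $S\subset Q$ satisfy $\abs{Q\setminus S}\leq\delta\abs Q$ with $\delta<1$, and let $g$ be a
polynomial in $x_1,x_2$ of degree at most $j$. Then
\begin{equation}\label{e5}
\max_Q\abs g\leq T_j\Bigl(\frac{1+\sqrt\delta}{1-\sqrt\delta}\Bigr)\sup_S\abs g\leq e^{j\kappa(\delta)}\sup_S\abs g ,
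\end{equation}
where $T_j$ is the Chebyshev polynomial and $\kappa(\delta)\to0$ as $\delta\to0$.

\begin{lemma}\label{l.remez}
For any $\gamma>0$ there is $\delta>0$ with the following property. Let $Q\subset\D$ be a closed square of side at most $\delta$, and let $k$ be large (depending on $Q$). Then
$$
\norm f_Q\leq e^{\gamma k}\norm{\psi_f}_{L^2(S)}
$$
for all polynomials $f$ of degree at most $d_0k$ and all Borel sets $S\subset Q$ with $\abs{Q\setminus S}\leq\delta\abs Q$.
\end{lemma}

\begin{proof}
The function $g=e^{k\phi}\psi_f$ is a polynomial in $x_1,x_2$ of degree at most $d_0k+n$, and $\partial_{\bar z}^ng=n!(-kB/2)^nf$.
By Markov's inequality for derivatives, $\max_Q\abs f\leq C_Qk^n\max_Q\abs g$.
The inequality $\abs g^2\leq(\delta\abs Q)^{-1}\norm g^2_{L^2(S)}$ holds in $Q$ outside a set of measure at most $2\delta\abs Q$.
Apply \eqref{e5} and note that the oscillation of $\phi$ on $Q$ is at most $C\delta$. We get
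$$
\norm f_Q\leq C_{Q,\delta}\,k^n\exp\bigl((d_0k+n)\kappa(2\delta)+C\delta k\bigr)\norm{\psi_f}_{L^2(S)},
$$
and it remains to take $\delta$ small.
\end{proof}

\begin{lemma}\label{l.small}
For any $M,\e>0$ and $s\in(2,\infty)$ there is $\varkappa>0$ with the following property.
Let $\omega$ be a measure on $\overline\D$ with $\abs\omega\leq\varkappa$, and let $A=\D\cap\{u_\omega\leq-1\}$.
Then for large $k$ the space of all polynomials in $z$ has a subspace $\GG_k$ of codimension at most $b\e k$ such that
$$
\norm{f^{(j)}}_{L^s(A)}\leq e^{-Mk}\max_{\abs z\leq14R}\abs f,\qquad f\in\GG_k,\quad 0\leq j\leq n .
$$
\end{lemma}

\begin{proof}
1. Let $\Delta_j=\{\abs{z-2R}<3jR\}$, so that $\D\subset\Delta_1$ and $\Delta_4\subset\{\abs z<14R\}$.
Put $w=2sMk\,u_\omega$ and $h=1+sM\varkappa k$. Below, $C$ depends only on $R$ and $n$.
We have $w(2R)\geq0$, $w\leq Ch$ on $\Delta_5$, and $w\leq-2sMk$ on $A$.
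Since $w$ is subharmonic, the Ohsawa--Takegoshi theorem \cite{OT} gives a function $F$, holomorphic in $\Delta_5$, with
$F(2R)=1$ and $\int_{\Delta_5}\abs F^2e^{-w}\,dx\leq Ce^{-w(2R)}$. Therefore
$$
\norm F_{L^2(A)}\leq Ce^{-sMk},\qquad\sup_{\Delta_4}\abs F\leq e^{Ch}.
$$

2. Let $P$ be the monic polynomial whose zeros are those of $F$ in $\overline{\Delta_2}$. By Jensen's formula, $\deg P\leq Ch$.
Thus $\abs P\leq e^{Ch}$ on $\Delta_1$, and clearly $\abs P\geq1$ on $\partial\Delta_3$.
The function $\log\abs{F/P}$ is harmonic in $\Delta_2$. It is at most $Ch$ there by the maximum principle in $\Delta_3$, and it is at least $-Ch$ at the centre.
By Harnack's inequality, it is at least $-Ch$ in $\Delta_1$. Hence $\norm P_{L^2(A)}\leq e^{-sMk+Ch}$, and so
$$
\norm P_{L^s(A)}\leq\norm P_{L^2(A)}^{2/s}\norm P_{L^\infty(A)}^{1-2/s}\leq e^{-2Mk+Ch}.
$$

3. Let $\GG_k$ consist of the multiples of $P^{n+1}$. If $f\in\GG_k$ and $j\leq n$, then $f^{(j)}/P$ is a polynomial, and
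$\abs{f^{(j)}/P}\leq\max_{\partial\Delta_3}\abs{f^{(j)}}\leq C\sup_{\Delta_4}\abs f$ in $\Delta_3$.
Both claims now follow if $\varkappa$ is small and $k$ is large.
\end{proof}

\section{Proof of Theorem~\ref{th.main}}

\subsection{Trial spaces}\label{sec.trial}
Put $k=t^{2\beta}$ and $\Theta=t^{\alpha-\beta}$, so that $t^p=k\Theta$. For functions and sets, write $f^\Theta(x)=f(x_1/\Theta,x_2)$ and
$S^\Theta=\{(\Theta x_1,x_2):x\in S\}$. The dilation by $t^\beta$ transforms $H_0$ and $H_t$ into $H^{(k)}$ and $H^{(k)}+V^\Theta$, and we work in this representation.
For $\psi\in C_0^\infty$ and a given level $n$, put
$$
\rho=(H^{(k)}-\Lambda_n)\psi,\qquad I_\pm(\psi)=\int(W_n^\Theta)_\pm\abs\psi^2dx .
$$

\begin{proposition}\label{p.trial}
Let $N\geq0$ and $\e>0$. There are bounded Borel sets $Z\subset O$, independent of $t$, with $\abs Z\leq\e$, such that the following holds for all large $t$.
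There are finitely many pairwise disjoint open sets $D_i\subset O^\Theta$, levels $n_i\leq N$ and finite dimensional spaces $Y_i\subset C_0^\infty(D_i)$ such that
$D_i\subset(\Omega_{n_i}\cup Z)^\Theta$,
\begin{equation}\label{f1}
\sum_i\dim Y_i\geq bt^p\Bigl(\sum_{n\leq N}m_n^--\e\Bigr),
\end{equation}
and all non-zero $\psi\in Y_i$ satisfy, with $n=n_i$,
\begin{equation}\label{f2}
I_-(\psi)>0,\qquad I_+(\psi)+\norm\rho^2+\abs{(\rho,\psi)}\leq o(1)\,I_-(\psi).
\end{equation}
Here $o(1)\to0$ as $t\to\infty$, uniformly in $i$ and $\psi$. The same is true with $m_n^+$ in \eqref{f1} and with $I_+$ and $I_-$ interchanged in \eqref{f2}.
\end{proposition}

The two versions have the same proof; for the second one, Lemma~\ref{l.geom} is applied to $-V$, with the levels in the reverse order.
We prove the first version. It suffices to do so with $C\e$ in place of $\e$, where $C$ depends only on $N$.

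\subsection{Proof of Proposition~\ref{p.trial} for $\alpha=\beta$}
1. Here $\Theta=1$. Apply Lemma~\ref{l.geom} with $d=2$, $w=V$, $a_n=\lambda-\Lambda_n$, and let $O=\D$ be a disc containing all $K_n$.
Fix $n$ with $K_n\neq\varnothing$ and write $K=K_n$, $E=E_n$. Since $\abs E>0$, the inequality \eqref{e5} for a large square gives $M$ such that
\begin{equation}\label{f3}
\max_{\abs z\leq14R}\abs f\leq e^{(M-1)k}\norm f_E,\qquad\deg f\leq d_0k .
\end{equation}
Take $\varkappa$ from Lemma~\ref{l.small} with $s=2r/(r-1)$. Then take $\omega$ and a neighbourhood $D_n$ of $K$ from Lemma~\ref{l.v}(iii) with $U=U_n^+$.
Thus $D_n\cap U_n^+\subset A$ up to a null set. Shrinking the sets $D_n$, we may assume that they are disjoint, lie in $\D$ and satisfy $\abs{D_n\setminus K_n}\leq\e$.
Then $Z=\bigcup_n(D_n\setminus\Omega_n)$ has measure at most $2(N+1)\e$.

2. Choose $\eta\in C_0^\infty(D_n)$ with $0\leq\eta\leq1$ and $\eta=1$ near $K$. Let $c$ and $\FF_k$ be given by Lemma~\ref{l.core}, and put
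$$
Y_n=\{\psi=\eta\psi_f:\ f\in\FF_k\cap\GG_k\}.
$$
We have $\dim(\FF_k\cap\GG_k)\geq bk(m_n^--3\e)$. By H\"older's inequality, Lemma~\ref{l.small} and \eqref{f3},
\begin{equation}\label{f4}
I_+(\psi)\leq\norm{W_n}_{L^r(\D)}\norm{\psi_f}^2_{L^s(A)}\leq Ck^{2n}e^{-2k}\norm f_E^2 .
\end{equation}

3. Take $\delta$ from Lemma~\ref{l.remez} with $\gamma=\min(c,1)/4$. Since $E\subset(U_n^-)^*$ is compact, it is covered by finitely many squares $Q\subset\{\eta=1\}$ of side at most $\delta$
with $\abs{Q\setminus U_n^-}<\delta\abs Q$. For a small $a>0$, these inequalities remain true with $\{W_n\leq-a\}$ in place of $U_n^-$. Hence, for large $k$,
\begin{equation}\label{f5}
\norm f_E^2\leq a^{-1}e^{2\gamma k}I_-(\psi).
\end{equation}
In particular, the map $f\mapsto\psi$ is injective, which gives \eqref{f1}. The estimates \eqref{e1}, \eqref{f4} and \eqref{f5} give \eqref{f2}. \qed

\subsection{Proof of Proposition~\ref{p.trial} for $\alpha>\beta$}
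1. For $S\subset\R^2$, let $S_y=\{x_2:(y,x_2)\in S\}$. Integrating in \eqref{b2} first over $x_2$, we write $\sum_{n\leq N}m_n^-=\int m(y)\,dy$ with $0\leq m\in L^1(\R)$.
Choose $R_0$ with $\int_{\abs y>R_0}m\,dy\leq\e$, and put $\e'=\e/R_0$.

We claim that for almost every $y$, and every sufficiently short interval $I$ centred at $y$, the construction can be carried out inside the strip $(I\times\R)^\Theta$ with
\begin{equation}\label{f6}
\abs Z\leq C\e'\abs I,\qquad\sum_i\dim Y_i\geq bt^p\Bigl(\int_Im\,dy-C\e'\abs I\Bigr),\qquad C=C(N).
\end{equation}
This suffices. Indeed, by the Vitali covering theorem, finitely many disjoint intervals of this kind, contained in $(-R_0,R_0)$, carry all but $2\e$ of the integral of $m$.

2. Almost every $y$ has the following properties, and we fix such a point.
The sets $(\Omega_n)_y$ have finite measure. The closed set $F_n=(\supp(W_n)_+)_y$ contains almost all of $(U_n^+)_y$.
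Finally, $y$ is a Lebesgue point of $m$, and also of the $L^1_{loc}(\R)$-valued functions $y'\mapsto\chi_{S_{y'}}$ for all the sets $S=\Omega_n$ and $S=\{W_n\leq-a\}$ with rational $a>0$.

Apply Lemma~\ref{l.geom} with $d=1$, $w=V(y,\cdot)$ and $\e'$ in place of $\e$. Choose disjoint bounded open sets $J_n\supset K_n$ in $\R$ with $\abs{J_n\setminus K_n}\leq\e'$ and
$\overline{J_n}\cap F_n=\varnothing$. If $I$ is short, then
\begin{equation}\label{f7}
(I\times J_n)\cap\supp(W_n)_+=\varnothing,\qquad\abs{(I\times J_n)\setminus\Omega_n}\leq3\e'\abs I .
\end{equation}
We take $O=\bigcup_nI\times J_n$ and $Z=\bigcup_n\bigl((I\times J_n)\setminus\Omega_n\bigr)$.

3. Fix $n$ with $K_n\neq\varnothing$, and consider the planar sets
$$
E=[-\ell,\ell]\times E_n,\qquad K=[-\ell,\ell]\times K_n,\qquad D=(-\ell-1,\ell+1)\times J_n .
$$
The coordinates of a planar Brownian motion are independent linear ones. Suppose that the second coordinate reaches $E_n$ within $K_n$, and that by this time the first one has
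deviated from its initial value by at most $\varrho$. Then the planar path reaches $E$ within $K$, provided that it starts at $\abs{x_1}\leq\ell-\varrho$.
By dominated convergence, $m(E,K)\geq(2\ell+2)(m(E_n,K_n)-\e')$ for large $\ell$. Fix such an $\ell$, a disc $\D\supset D$, and $\eta\in C_0^\infty(D)$ equal to $1$ near $K$.
Lemma~\ref{l.core} gives $c>0$ and spaces $\FF_k$ with
\begin{equation}\label{f8}
\dim\FF_k\geq bk(2\ell+2)(m(E_n,K_n)-2\e').
\end{equation}
Take $\delta$ from Lemma~\ref{l.remez} with $\gamma=c/4$. The set $E_n$ consists of density points of $(U_n^-)_y$. So we can cover $E$ by finitely many squares $Q\subset\{\eta=1\}$ of side at most $\delta$,
and then choose a rational $a>0$, so that
$$
\abs{Q\setminus(\R\times S_y)}\leq\delta\abs Q/2,\qquad S=\{W_n\leq-a\}.
$$
None of these choices depends on $I$ or $t$.

4. The set $(I\times J_n)^\Theta$ contains $\lfloor\Theta\abs I/(2\ell+2)\rfloor$ disjoint horizontal translates of $D$.
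Call a translate good if all the correspondingly translated squares $Q'$ satisfy $\abs{Q'\setminus S^\Theta}\leq\delta\abs{Q'}$.
Any other translate meets the set $\bigl((I\times(S_y\cap J_n))\setminus S\bigr)^\Theta$ in measure at least $\delta\min_Q\abs Q/2$.
By the choice of $y$, this set has measure $\Theta\cdot o(\abs I)$ as $\abs I\to0$.
So the proportion of good translates is as close to $1$ as we please, provided that $I$ is short and then $t$ is large.

To each good translate we attach the image of $\{\eta\psi_f:f\in\FF_k\}$ under the corresponding magnetic translation.
This unitary operator commutes with $H^{(k)}$ and acts on $\abs\psi$ as the ordinary translation. Thus \eqref{e1} is preserved.
Further, $I_+(\psi)=0$ by \eqref{f7}, and \eqref{f5} holds by Lemma~\ref{l.remez}, uniformly over the good translates. This proves \eqref{f2}.
Summing \eqref{f8} over the good translates and over $n$, and using that $y$ is a Lebesgue point of $m$, we obtain \eqref{f6}. \qed

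\subsection{The end of the proof}
1. Fix $N$ and $0<\e<\dist(\lambda,\sigma(H_0))$. With $O$ and $Z$ from Proposition~\ref{p.trial}, put
$$
\mathcal V=\e\chi_O+4(\abs V+\Lambda_N+\abs\lambda)\chi_Z,\qquad G=(\mathcal V^\Theta)^{1/2}.
$$
The potentials $\mathcal V$ and $V\pm\mathcal V$ satisfy \eqref{b1}. Let $\mathfrak m$ be the form of $H^{(k)}+V^\Theta-\lambda$.
For $\psi\in Y_i$ and $n=n_i$, we have $\mathfrak m[\psi,u]=(h_\psi,Gu)$, where $h_\psi=(\rho+W_n^\Theta\psi)/G$ on $D_i$ and $h_\psi=0$ elsewhere.
On $D_i$ one has $G^2\geq\e$ and $G^2\geq4\abs{W_n^\Theta}$, since $D_i\subset(\Omega_n\cup Z)^\Theta$. Therefore
$$
\norm{h_\psi}^2\leq\frac2\e\norm\rho^2+\frac12\bigl(I_+(\psi)+I_-(\psi)\bigr),\qquad
\mathfrak m[\psi,\psi]=(\rho,\psi)+I_+(\psi)-I_-(\psi).
$$
By \eqref{f2}, $-\mathfrak m[\psi,\psi]>\norm{h_\psi}^2$ for $\psi\neq0$ and large $t$. The sets $D_i$ are disjoint, so the same holds on $Y=\bigoplus_iY_i$.
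By Lemma~\ref{l.var} and \eqref{c1}, letting $\mu\uparrow\lambda$, we get
$$
\Xi(\lambda;H_t,H_0)\leq\Xi(\lambda;H_0+(V+\mathcal V)_t,H_0)-\dim Y .
$$
Now Proposition~\ref{p.ext} and \eqref{f1} yield
$$
\limsup_{t\to\infty}t^{-p}\,\Xi(\lambda;H_t,H_0)\leq b\Bigl(S_+(\lambda,V+\mathcal V)-\sum_{n\leq N}m_n^-+\e\Bigr).
$$

2. Outside $Z$ we have $\mathcal V\leq\e$. Since $\xi_+$ is monotone and grows at most linearly,
$$
S_+(\lambda,V+\mathcal V)\leq S_+(\lambda-\e,V)+C_N\int_Z(1+\abs V)\,dx .
$$
As $\e\to0$, the right hand side tends to $S_+(\lambda,V)$, by \eqref{c6}, \eqref{b1} and the bound $\abs Z\leq\e$. Letting then $N\to\infty$, we obtain \eqref{b3}.

3. For the second version of Proposition~\ref{p.trial}, the same calculation gives $\mathfrak m[\psi,\psi]>\norm{h_\psi}^2$. Letting $\mu\downarrow\lambda$ in Lemma~\ref{l.var}, we get
$$
\Xi(\lambda+0;H_t,H_0)\geq\Xi(\lambda+0;H_0+(V-\mathcal V)_t,H_0)+\dim Y .
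$$
Since $S_-(\lambda,V-\mathcal V)\geq S_-(\lambda+\e,V)-C_N\int_Z(1+\abs V)\,dx$, the bound \eqref{b4} follows as above. \qed

\section{Examples}

In Sections~\ref{sec.g1} and~\ref{sec.g2}, $\lambda=\Lambda_n-a$ with $0<a<2B$, and $V=W-a$, where $\abs W<2B$ and $W=a$ near infinity.
Then $W_n=W$, all other $W_j$ have constant sign, and
$$
S_+=-\abs{\{W<0\}},\qquad S_-=-\abs{\{W\leq0\}} .
$$
We write $\Xi_t(\mu;W)=\Xi(\mu;H_0+(W-a)_t,H_0)$.

\subsection{Proof of Theorem~\ref{th.sharp}}\label{sec.g1}
1. For the given partition, the right hand sides of \eqref{b3} and \eqref{b4} are $-b\Psi$ and $-b\Phi$, where
$$
\Psi=\abs{U^-}+\int_\Omega\PP_x(\tau(U^-)<\tau(U^+))\,dx,\qquad
\Phi=\abs{U^-}+\int_\Omega\PP_x(\tau(U^-)\leq\tau(U^+))\,dx .
$$
Let $\Omega\cup U^-\subset\{\abs x<R-1\}$. Choose a smooth function $0\leq w_0\leq a$, equal to $0$ for $\abs x\leq R$ and to $a$ for $\abs x\geq R+1$.
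Choose functions $0\leq w_j^\pm\leq1$ whose supports are compact subsets of $(U^\pm)^*\cap\BB(0,R+2)$, such that the sets
$$
A_j^-=\{w_j^->0\},\qquad A_j^+=\{w_0+w_j^+>0\}
$$
increase to $U^-$ and $U^+$ up to null sets. In general we take indicators of compact sets; if $U^\pm$ are open, we take $w_j^\pm\in C_0^\infty(U^\pm)$.

2. The closures of $A_i^-$ and $A_l^+$ are disjoint, so there are no ties between these sets.
By Theorem~\ref{th.main}, if $\{W<0\}=A_i^-$ and $\{W>0\}=A_l^+$, then
\begin{equation}\label{g1}
t^{-p}\,\Xi_t(\lambda\pm0;W)\to-b\,\Pi(i,l),\qquad\Pi(i,l)=\int_{\BB(0,R+1)}\PP_x(\tau(A_i^-)<\tau(A_l^+))\,dx .
\end{equation}
Almost surely, $\tau(A_j^+)<\infty$ and $\tau(A_j^\pm)\downarrow\tau(U^\pm)$. For almost every $x\in U^\pm$ one has $\tau(U^\pm)=0$, by Lemma~\ref{l.v}(i).
For almost every $x\notin U^\pm$, Lemma~\ref{l.dens} gives $\tau(U^\pm)<\tau(A_j^\pm)$ whenever the latter time is finite.

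Consequently, for fixed $l$, the union over $i$ of the events in \eqref{g1} has probability one for a.e.\ $x\in U^-$, and it contains $\{\tau(U^-)\leq\tau(U^+)\}$ for a.e.\ $x\in\Omega$.
For fixed $i$, their intersection over $l$ has probability zero for a.e.\ $x\in U^+$, and it is contained in $\{\tau(U^-)<\tau(U^+)\}$ for a.e.\ $x\in\Omega$. Thus
$$
\lim_{i\to\infty}\Pi(i,l)\geq\Phi,\qquad\lim_{l\to\infty}\Pi(i,l)\leq\Psi .
$$
So there are strictly increasing sequences $i_j$, $l_j$ such that $\Pi(i_j,l_j)\geq\Phi-1/j$ for odd $j$ and $\Pi(i_j,l_j)\leq\Psi+1/j$ for even $j$.

3. Put $W^{(0)}=w_0$ and $W^{(j)}=W^{(j-1)}+\e_j(w^+_{l_j}-w^-_{i_j})$, where the numbers $\e_j>0$ are chosen inductively, and let $W=\lim W^{(j)}$.
Once $W^{(j)}$ is defined, use \eqref{g1} to find $t_j\geq j$ such that both numbers $t_j^{-p}\,\Xi_{t_j}(\lambda\pm0;W^{(j)})$ are within $1/j$ of $-b\,\Pi(i_j,l_j)$.
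By \eqref{c5}, the same is true of $t_j^{-p}\,\Xi_{t_j}(\lambda;W)$ if $\sum_{j'>j}\e_{j'}$ is small enough. We impose this condition for every $j$.
We also take $\e_j$ so small that $a+\sum\e_j<2B$ and that, in the case of open sets, the series converges in $C^\infty$.

Then $\{\pm W>0\}=U^\pm$ up to null sets. The lower limit of $t^{-p}\,\Xi_t(\lambda;W)$ is at most $-b\Phi$, and the upper limit is at least $-b\Psi$.
Theorem~\ref{th.main} provides the opposite inequalities. \qed

\subsection{Proof of Proposition~\ref{p.ex}(i)}\label{sec.g2}
Let $W^{(1)}$ be equal to $0$ on $(0,1)\times[0,1]$, to $-a$ on $(0,1)\times((-1,0)\cup(1,2))$, and to $a$ elsewhere. For $j\geq2$, put
$$
J_j=(2^{-j-1},2^{-j})\cup(1-2^{-j},1-2^{-j-1}),\qquad W^{(j)}=W^{(j-1)}+\e_j\chi_{A_j\times J_j},
$$
where $\e_j\in(0,a)$ and $A_j\subset(0,1)$, $\abs{A_j}=2^{-j}$, are chosen inductively as follows.

Given $\e_j$, consider first $\wt W=W^{(j-1)}+\e_j2^{-j}\chi_{(0,1)\times J_j}$. A vertical path which starts between the two components of $(0,1)\times J_j$ penetrates $\{\wt W>0\}$ before it
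reaches $\supp\wt W_-$. By \eqref{b4}, there is $t_j\geq j$ with
$$
t_j^{-p}\,\Xi_{t_j}(\lambda+0;\wt W)\geq-b(2+2^{1-j}).
$$
Let $A_j$ be periodic with a small period. As the period tends to zero, $\chi_{A_j}\to2^{-j}$ in the weak-$*$ topology of $L^\infty(0,1)$.
Since $\chi_\D H_0^{-1/2}$ is compact for any disc $\D$, the corresponding operators $H_{t_j}$ converge in the norm resolvent sense.
By \eqref{c5}, the last inequality holds for $W^{(j)}$ if the period is small. It then holds for $W=\lim W^{(j)}$ if the subsequent $\e_{j'}$ are small.
Thus $\limsup t^{-p}\,\Xi_t(\lambda;W)\geq-2b$.

On the other hand, $S_+=-2$. Moreover, $\tau(U_n^-)<\tau(U_n^+)$ a.s.\ for all starting points in $(0,1)^2$ with $x_1\notin\bigcup A_j$, and these points fill a set of area at least $1/2$.
So the modified bound \eqref{b3} would give $\limsup t^{-p}\,\Xi_t(\lambda;W)\leq-5b/2$. \qed

\subsection{Proof of Proposition~\ref{p.ex}(ii)}
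We use a potential of the type introduced by Birman and Laptev \cite{BL}:
$$
V(x)=-\abs x^{-2}\bigl(\log\tfrac1{\abs x}\bigr)^{-2}\bigl(\log\log\tfrac1{\abs x}\bigr)^{-1/2}\ \text{ for }\abs x<e^{-e},\qquad V(x)=0\ \text{ otherwise}.
$$
It is integrable, and it is form-compact by the logarithmic Hardy inequality. Let $0\neq g\in C_0^\infty(1,2)$ be real, and let $\psi_j(x)=g(2^{-j}\log\frac1{\abs x})$, $j\geq2$.
These functions are real and have disjoint supports. In the representation of Section~\ref{sec.trial}, the form of $H_t-\lambda$ on $\psi_j$ equals
$$
\int\bigl(k^{-1}\abs{\nabla\psi_j}^2+(V+k\abs{\mathbf A}^2-\lambda)\psi_j^2\bigr)dx\leq2^{-j}\bigl(Ck^{-1}-cj^{-1/2}\bigr)+Ck\,e^{-2^{j+1}} .
$$
For large $k$, this is negative whenever $k\leq j\leq c'k^2$, with some $c'>0$. Hence $N((-\infty,\lambda);H_t)\geq c'k^2-k-1$. Since $k=t^p$, the claim follows. \qed

\end{document}
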